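\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Find}{\mathit{Find}}
\newcommand{\INS}{\mathit{INSERT}}
\newcommand{\DEL}{\mathit{DELETE}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Deterministic dynamic index with optimal search time\\ in $\delta$-optimal space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a deterministic index for a dynamic text of length $N\le M$ over an
alphabet of size $\sigma$. It occupies
$O(\delta\log\frac{N\log\sigma}{\delta\log N}+\log M)$ words, where $\delta$ is
the substring complexity of the current text, and reports the $\occ$
occurrences of a pattern $P$ in $O(|P|+(\occ+1)\log M/\log\log M)$ time. Both
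bounds hold in the worst case. Inserting a string of length $y$ takes amortized
$O((y+\log M)\log^{1+\epsilon}M)$ time, and copying or deleting any substring
takes amortized $O(\log^{2+\epsilon}M)$ time. The only earlier dynamic index
we know of in this space is randomized, and has slower searches and updates.
We also prove that every index supporting these updates in polylogarithmic time
needs $\Omega(\occ\log M/\log\log M)$ search time for
$1\le\occ\le M^{1-\epsilon}$, whatever its size.
\end{abstract}

\section{Introduction}
\subsection{Dynamic compressed index}

An index for a text $T$ lists the occurrences of a query pattern $P$. If $T$ is
repetitive and is being edited, the index should be about as small as the
compressed text and should absorb each edit quickly. Nishimoto, I, Inenaga,
Bannai and Takeda~\cite{NIIBT} obtained such an index for three operations:
$\INS$ inserts a given string, $\INS'$ inserts a copy of a substring of $T$,
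and $\DEL$ removes a substring. Let $N=|T|$, let $M$ be an upper bound on $N$,
and let $z$ be the number of LZ77 factors of $T$. Their index is deterministic
and takes $w=O(\min(z\log N\log^*M,N))$ words. It searches in time
\[
O(|P|f_{\mathcal A}+\log w\log|P|\log^*M(\log N+\log|P|\log^*M)+\occ\log N),
\]
where $f_{\mathcal A}$ is the cost of a deterministic predecessor query. An edit
of length $y$ takes amortized $O((y+\log N\log^*M)\log w\log N\log^*M)$ time.

The benchmark for space is now the substring complexity $\delta\le z$.
Kociumaka, Navarro and Prezza~\cite{KNP} showed that
$O(\delta\log\frac{N\log\sigma}{\delta\log N})$ words of $\log N$ bits suffice
to store $T$, and that this \emph{$\delta$-optimal} bound is tight in terms of
$N$, $\sigma$ and $\delta$. Recently Nishimoto and Tabei~\cite{NT} reached it,
in expectation, with a randomized dynamic index analyzed against an oblivious
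adversary. Their index searches in expected
$O(|P|+\log|P|\log^2N+\occ\log N/\log\log N)$ time and is updated in expected
amortized $O(y\log^2N+\log^3N)$ time. We prove the following.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$. Let $T$ be a dynamic text of length at most $M$ over an
alphabet of size $\sigma\le M^{O(1)}$, and let $N$ and $\delta$ be its current
length and substring complexity. There is a deterministic index that occupies
\[
O\Bigl(\delta\log\frac{N\log\sigma}{\delta\log N}+\log M\Bigr)
\]
words after every operation, and reports all occurrences of a pattern $P$ in
worst-case time
\[
O\Bigl(|P|+(\occ+1)\frac{\log M}{\log\log M}\Bigr).
\]
It supports $\INS$ of a string of length $y$ in amortized
$O((y+\log M)\log^{1+\epsilon}M)$ time, and $\INS'$ and $\DEL$ of substrings of
any length in amortized $O(\log^{2+\epsilon}M)$ time.
\end{theorem}

Suppose that $M=N^{O(1)}$, as in~\cite{NT}. Then the space is $\delta$-optimal.
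Compared with~\cite{NT}, Theorem~\ref{thm:main} removes the randomization,
lowers the additive search term from $\log|P|\log^2N$ to $\log N/\log\log N$,
and speeds up updates by a factor of $\log^{1-\epsilon}N$. Compared
with~\cite{NIIBT}, it improves the space and search bounds, and also the update
bound unless $\log w<\log^\epsilon N$. The updates remain amortized, and we do
not know whether their cost is optimal. The hidden constants are large.

\subsubsection{Related work.}
Other dynamic compressed indexes are the TST-index~\cite{TST} and the dynamic
r-index~\cite{DynR}. Neither has a $\delta$-optimal space bound, and updates of
the latter depend on the longest repeat in $T$. Uncompressed dynamic indexes
appear in~\cite{ABR,GKKLS,KK22}. Static indexes in $\delta$-optimal space search
in $O(|P|+(\occ+1)\log^\epsilon N)$ time~\cite{KNO}.

Our parsing is based on deterministic coin tossing~\cite{CV,MSU}, restricted to
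short pieces as in~\cite{BGP,KNP,KNO}. Running coin tossing to the end costs a
factor $\log^*M$ in space. Following Kosolobov's static index~\cite{Kos}, we
stop it after a constant number of steps, which leaves blocks of non-constant
size. Kosolobov compresses these blocks by pointers to earlier occurrences.
We instead subdivide them like a treap~\cite{SA}, using one global order on a
tiny set of labels. The size is $\delta$-optimal on average over the orders,
and there are so few orders that we can try them all from time to time.

The resulting positions are a kind of synchronizing set~\cite{KK19}; positions
with a similar role are called anchors in~\cite{ABR}. We index them together
with their contexts. A search then needs $O(1)$ range queries of the type used
in~\cite{CN}, where~\cite{NIIBT,NT} need $\Omega(\log|P|)$ in the worst case. The
counting argument in Lemma~\ref{lem:size} is from~\cite{KNP}, and the shortcuts
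in Lemma~\ref{lem:enum} follow the ancestor caching of~\cite{NT}.
Lemma~\ref{lem:range} combines a compressed range tree~\cite{Cha} and the
logarithmic method~\cite{BS} with the structures of~\cite{Ble,Mor}.

\subsection{Lower bound on the search time}
The term $|P|$ in Theorem~\ref{thm:main} is needed to read a pattern given one
letter per word. Our second result shows that the cost per occurrence is also
necessary.

\begin{theorem}\label{thm:lower}
Fix $0<\epsilon<1$. Consider a deterministic index of any size, in the
cell-probe model with $\Theta(\log M)$-bit cells, for texts of length at most
$M$ over an alphabet of size $M$. Suppose that it supports insertion of a letter
and $\INS'$ in amortized $\log^{O(1)}M$ time. Then for every
$1\le\kappa\le M^{1-\epsilon}$, some search with $|P|=1$ and $\occ=\kappa$ takes
$\Omega(\kappa\log M/\log\log M)$ time.
\end{theorem}

Thus, in this range of $\occ$, our search time is optimal among indexes that
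support the operations of~\cite{NIIBT} in polylogarithmic time. In particular,
the $\log^\epsilon N$ cost per occurrence of static indexes is out of their reach.

\subsubsection{Related work.}
Maintaining the position of one element in a changing list is the list indexing
problem, for which Fredman and Saks~\cite{FS} proved an
$\Omega(\log M/\log\log M)$ bound. We use their chronogram method to show that
this cost cannot be shared among the occurrences of a pattern. The proof uses
$\INS'$ to put $\Omega(\log M)$ random bits into one update, so it does not
cover indexes that lack this operation.

\section{Preliminaries}
\subsection{Strings}
The alphabet is $\{1,\dots,\sigma\}$ with $\sigma\ge2$, and $T$ is non-empty. We
set $T[i]=0$ for $i\le0$ and for $i>N$, and write $T(a,b]=T[a+1]\cdots T[b]$.
The \emph{gap} $g\in\{0,\dots,N\}$ lies between $T[g]$ and $T[g+1]$. Its
\emph{context of radius $r$} is $T(g-r,g+r]$, with $r$ rounded up. If $d_\ell$
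is the number of distinct length-$\ell$ substrings of $T[1..N]$, then
$\delta=\max_\ell d_\ell/\ell$.

We use a word RAM with multiplication and $\Theta(\log M)$-bit words. We read
$\log x$ as $\max(1,\log_2x)$, and $\log^{(i)}$ is its $i$-th iterate. The
notation $\tO$ hides factors polynomial in $\log\log M$. Throughout,
\[
\tau=\lceil\log M/\log\log M\rceil,\qquad
S(T)=\delta\log\frac{N\log\sigma}{\delta\log N}+\log M .
\]
Amortization starts from a one-letter text. Our space bounds refer to the time
between operations. A search uses $O(|P|+\occ)$ temporary words. An update may
temporarily enlarge the index by a constant factor plus $\tO(y+\log M)$ words,
where $y$ is the length of the string given to $\INS$, and is $0$ otherwise.

\subsection{Data structures}\label{sec:tools}
We use the following deterministic structures on $n\le M^{O(1)}$ elements. Query
times are worst-case. The first four take $O(n)$ space.
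\begin{enumerate}[(D1)]
\item A compacted trie can be maintained under the addition of a leaf at a given
node or edge in $\tO(1)$ time. A descent that selects each child by the first
letter of its edge, along a path spelling at most $m$ letters, takes
$O(m+(\log\log M)^2)$ time~\cite[Section~4]{FG}.
\item Under the same updates, lowest common ancestors take $O(1)$ time per
operation~\cite{CH}. So do insertions and order comparisons in a list~\cite{DS}.
\item A fusion tree supports insertion, rank and predecessor on integers in
$O(1+\log n/\log\log M)$ time~\cite{PT}.
\item Blelloch's structure~\cite{Ble}, with $\Theta(\log n)$-bit words, supports
insertion and deletion of points in the plane in amortized $O(\log n)$ time. It
reports the $k$ points of a rectangle in $O(\log n+k\log n/\log\log n)$ time.
\item Mortensen's structure~\cite{Mor} supports the same operations when the
coordinates are elements of two linked lists, and a new point is given with its
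predecessors in them. It uses $O(n\log n)$ space, $O(\log n)$ update time and
$O(\log n/\log\log n+k)$ query time. (His space and update bounds are slightly
better than these.)
\end{enumerate}

\section{Anchor encoding}\label{sec:enc}

We first define sets of gaps $B_0\supseteq B_1\supseteq\cdots$, where
$B_0=\{0,\dots,N\}$. The intervals between consecutive gaps of $B_k$ are its
\emph{pieces}. Let $\ell_k=(4/3)^k$, and call a piece of $B_k$ \emph{small} if
its length is at most $\ell_k$. \emph{Round $k$} obtains $B_{k+1}$ from $B_k$ by
merging small pieces. Only $O(\log M)$ rounds are used, with $\ell_k=O(M)$.
\begin{enumerate}
\item Each maximal sequence of two or more adjacent small pieces that spell the
same string is merged into a \emph{run}.
\item Let $X_1,\dots,X_r$ be a maximal sequence of adjacent small pieces not used
in step~1. Let $c_0(i)$ be the fixed-width binary encoding of the letters of
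$X_i$, followed by zeros. For $a=0,\dots,4$, let $b$ be the first bit position at
which $c_a(i)$ and $c_a(i+1)$ differ, with $b=0$ if $i=r$, and set
$c_{a+1}(i)=2b+(\text{bit $b$ of }c_a(i))$. The \emph{color} of $X_i$ is $c_5(i)$.
Cut the sequence before each $X_i$, $1<i<r$, whose color is smaller than those of
both neighbors. Each part with two or more pieces is merged into a \emph{block}.
\end{enumerate}
Adjacent values stay distinct in each of the five steps~\cite{CV}. Since
$c_1(i)\le M^{O(1)}$, the colors are $O(\log^{(4)}M)$.

The gaps removed when a block is formed are its \emph{inner gaps}. The
\emph{label} of an inner gap is the ordered pair of colors on its two sides.
Within a block the colors first increase and then decrease, so its labels are
distinct. Let $\Lambda=O((\log^{(4)}M)^2)$ be the number of possible labels.
Then $\Lambda!=O(\log\log M)$, so both $\Lambda$ and $\Lambda!$ are $\tO(1)$.

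\begin{lemma}\label{lem:parse}
\begin{enumerate}[(a)]
\item The context of radius $30\ell_k$ of a gap determines whether it is in $B_k$.
If it is not, this context determines the round and step that removed it, and
its label if it has one.
\item An interval of length $W$ contains $O(1+W/\ell_k)$ gaps of $B_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The outcome of round $i$ at a gap depends on at most eight pieces on each
side, and on nothing beyond the first piece that is not small. So it depends
only on $B_i$ and the letters within distance $9\ell_i$. Now use
$\sum_{i<k}9\ell_i<27\ell_k$.

(b) Let $n_k$ pieces of $B_k$ meet the interval. Step~2 turns a sequence of $r$
pieces into at most $(r+1)/2$ pieces. Group each such sequence with the run or
non-small piece before it. A group that starts with a run has at least $r+2$
pieces, and shrinks to at most two thirds of its size. This also holds for a run
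with no sequence after it. There are $O(1+W/\ell_k)$ other groups, including
those cut by the ends of the interval, and each exceeds this ratio by $O(1)$
pieces. Hence $n_{k+1}\le\frac23n_k+O(1+W/\ell_k)$. The claim follows by
induction because $\frac23\cdot\frac43<1$.
\end{proof}

\subsection{Anchors}
Let $L_j=\lceil100\ell_j\rceil$ and $R_j=20L_j$, so that
$1.3\le L_{j+1}/L_j\le1.4$. We use the \emph{levels} $0,\dots,h$, where
$h=O(\log M)$ is the least integer with $L_h\ge M$.

\begin{definition}
A \emph{seed} is a total order on the labels. For an inner gap $g$, take on each
side the nearest gap that is an end of its block or an inner gap of that block
with a higher label. The distance between these two gaps is the \emph{span} of
$g$. The set $A_j$ of \emph{level-$j$ anchors} consists of $B_j$ and the inner
gaps with span greater than $L_j$ that were removed before round $j$. An
interval $[s,e)$ between consecutive level-$j$ anchors is a level-$j$
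\emph{phrase}. It is \emph{long} if $e-s>L_j$, and \emph{short} otherwise.
\end{definition}

Note that $A_0\supseteq A_1\supseteq\cdots$, that $A_0$ contains every gap, and
that the sets $B_k$ and the labels do not depend on the seed.

\begin{lemma}\label{lem:anchor}
\begin{enumerate}[(a)]
\item For a fixed seed, the context of radius $2L_j$ of a gap determines its
membership in $A_0,\dots,A_j$.
\item An interval of length $O(L_j)$ contains $O(\Lambda)$ level-$j$ anchors for
every seed, and $O(1)$ on average over the seeds.
\item The long level-$j$ phrases are the same for all seeds. Each of them,
$[s,e)$, is a run formed in some round $k<j$, and is a long phrase at all
levels $k+1,\dots,j$. Its level-$k$ anchors are $s,s+p,\dots,e$, where its
\emph{period} $p$ satisfies $p\le\ell_k$ and $p=\Omega(\ell_k)$. For an absolute
constant $D$, the period $p$ extends in $T$ by fewer than $Dp$ letters beyond
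either end.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Whether a span exceeds $L_j$ is determined by the gaps within distance $L_j$.
Apply Lemma~\ref{lem:parse}(a) to them.

(b) The interval contains $O(1)$ gaps of $B_j$. Every other anchor is an inner
gap of a block longer than $L_j$. Such a block is still a piece of $B_j$, so
$O(1)$ of them meet the interval, and each has at most $\Lambda$ inner gaps.
Suppose that one was formed in round $k$. It has $O(L_j/\ell_k)$ inner gaps in
the interval. An inner gap with span greater than $L_j$ has a higher label than
the next $\lfloor L_j/(2\ell_k)\rfloor$ inner gaps on one of its two sides. The
labels are distinct, so this holds for at most a $4\ell_k/L_j$ fraction of the
seeds.

(c) A long phrase lies in a piece of $B_j$ that was formed in some round $k<j$
from pieces of length at most $\ell_k$. If that piece were a block, the phrase
would have inner gaps of the block in its interior. The one with the highest
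label would have span greater than $L_j$ and would be an anchor. So the piece is
a run. Conversely, consider any run formed in round $k$ that is a piece of $B_j$.
Every block inside it is shorter than $L_k$. Hence its anchors at levels
$k,\dots,j$ are just its gaps in $B_k,\dots,B_j$. This identifies the long phrases
and their anchors, and Lemma~\ref{lem:parse}(b) gives $p=\Omega(\ell_k)$.

If the period extended $30\ell_{k+1}$ letters beyond $e$, then $e$ and $e-p$
would have the same context of that radius. But only $e$ is in $B_{k+1}$. The
left end is symmetric, and $30\ell_{k+1}=O(p)$.
\end{proof}

From now on, the \emph{context} of a level-$j$ anchor means its context of
radius $R_j$.

\begin{lemma}\label{lem:cover}
Let $J$ be an interval of length at most $18L_j$ that meets a level-$j$ phrase
$[s,e)$. The string spelled by $J$ occurs in the context of $s$ or of $e$. Its
offset there can be computed in $O(1)$ time from $J$, $s$, $e$ and, if the phrase
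is long, its period.
\end{lemma}
\begin{proof}
If $s$ or $e$ is within distance $L_j$ of $J$, then its context contains $J$.
Otherwise $J$ lies inside a long phrase. Shift $J$ by a multiple of the period
$p$ so that it starts in $[s,s+p)$.
\end{proof}

\subsection{Representation by a DAG}
The \emph{site} of a level-$j$ anchor is the pair of $j$ and its context. The
reversed left half and the right half of the context are the \emph{left string}
and \emph{right string} of the site. The \emph{anchor encoding} of $T$ is a DAG
whose nodes are the distinct sites. For $j\ge1$, the site of $g\in A_j$ has edges
to the following sites. Each edge carries the offset of its target anchor from $g$.
\begin{enumerate}[(i)]
\item The level-$(j-1)$ site of $g$.
\item If the level-$j$ phrase $[g,e)$ is short: the sites of the level-$(j-1)$
anchors strictly inside it.
\item If $[g,e)$ is short, then for each long level-$(j-1)$ phrase in it, formed
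in round $k$ say: the sites of the level-$k$ anchors strictly inside that phrase.
\end{enumerate}
The edges depend only on the site and the seed, by Lemma~\ref{lem:anchor}(a) and
$L_j+R_{j-1}\le R_j$. In (iii) we have $R_k=O(p)$, so all these sites except
$O(1)$ at each end are equal. We store the equal ones as one edge with a
progression of offsets. A site therefore has $O(\Lambda)$ stored edges.

The \emph{roots} are the $O(\Lambda)$ level-$h$ anchors, each with its position
and its site. A \emph{path} starts at a root and chooses one offset of each edge
it takes. Its position is that of the root plus the chosen offsets.

\begin{lemma}\label{lem:paths}
The paths that end at a level-$k$ site correspond bijectively, through their
positions, to the level-$k$ anchors with that site.
\end{lemma}
\begin{proof}
We show that each pair $(k,g)$ with $g\in A_k$ and $k<h$ is the target of exactly
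one of the rules. If $g\in A_{k+1}$, only (i) applies. If $g$ is strictly inside
a short level-$(k+1)$ phrase, only (ii) applies. Otherwise $g$ is strictly inside
a long level-$(k+1)$ phrase formed in round $k$. Let $j>k+1$ be the first level at
which the phrase containing $g$ is short; all level-$h$ phrases are short. By
Lemma~\ref{lem:anchor}(c), a long phrase either is a long phrase one level down or
consists of short ones. So the phrase containing $g$ is the same at levels
$k+1,\dots,j-1$, and (iii) applies at level $j$ and nowhere else.
\end{proof}

The \emph{size} of the encoding is the number of sites and stored edges. Let
$\bar w(T)$ be its average over the seeds.

\begin{lemma}\label{lem:size}
$\bar w(T)=O(S(T))$.
\end{lemma}
\begin{proof}
Fix a level $j$ and let $W=2R_j$. Divide the gaps into windows of length $W$. Mark
a window if it contains a gap whose context of radius $R_j$ does not occur further
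left. The marks do not depend on the seed. If such a gap is at distance at least
$2W$ from the ends of $T$, then the $W+1$ substrings of length $2W$ that contain
its context are also leftmost occurrences. For non-adjacent marked windows these
occurrences are different. Hence $O(1+d_{2W}/W)=O(\delta)$ windows are marked.

Charge each level-$j$ site to its leftmost anchor, which lies in a marked window.
For $j\ge1$, charge its edges to the level-$(j-1)$ anchors in the phrase of that
anchor if the phrase is short, and to the anchor itself otherwise. Each anchor
receives $O(1)$ charges. By Lemma~\ref{lem:anchor}(b), level $j$ contributes on
average $O(\min(\delta,1+N/L_j))$. It also never contributes more than
$O(L_j(\sigma+1)^{2R_j})$.

The levels with $L_j\ge N/\delta$ contribute $O(\delta+\log M)$ in total. If
$\delta<\sqrt N$, the others contribute $O(\delta\log N)=O(S(T))$. Suppose that
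$\delta\ge\sqrt N$. The levels with $(\sigma+1)^{2R_j}\le N^{1/4}$ contribute
$O(N^{1/4}\log N)=O(\delta)$. The remaining levels have $L_j=\Omega(\log_\sigma N)$
and $L_j<N/\delta$, so there are $O(\log\frac{N\log\sigma}{\delta\log N})$ of them.
\end{proof}

An \emph{anchor query} at level $j$ returns the level-$j$ phrase that contains a
given gap and the sites of its two ends. We answer it in $\tO(\log M)$ time by
descending from the roots and following the phrase that contains the gap. On
entering a long phrase we remember its edges of type (iii) until we reach their
level. A second descent finds the site of the right end.

The \emph{descriptor} of a phrase consists of its ends and their sites. For a
long phrase it also holds $k$, $p$ and the sites of all its level-$k$ anchors. It
takes $O(1)$ words. It can be computed by $\tO(1)$ anchor queries at levels up to
that of the phrase, finding $k$ by binary search.

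\subsection{Dynamic anchor encoding}
We occasionally rebuild the encoding. Between two rebuilds the seed is fixed and
no site is discarded. A stored site is \emph{live} if it is the site of an anchor
of the current text.

Each site stores its edges and the length of its phrase if that is short. It
records whether its anchor is in $B_j$ and, if not, its label. A level-$0$ site
stores its $O(1)$ letters. A site of level $j\ge1$ stores the descriptors of the
level-$(j-1)$ phrases at offsets $\pm10L_{j-1}$ from its anchor, when these lie in
the text. The descriptors are taken from the text in which the site was created,
which we call its \emph{witness}. Their positions are relative to the anchor.

For each level, we keep a compacted trie of the right strings, in which an edge
stores only its first letter and its length. It is equipped with (D1), (D2) and a
balanced search tree on its leaves in lexicographic order. The left strings are
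treated in the same way, and a balanced tree maps a pair of leaves to its site.
For two stored sites of one level, (D2) gives the order and the longest common
prefix of their right strings in $O(1)$ time. We call this \emph{comparing} them.
The next lemma does the same for a site that is not yet in the tries.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[(a)]
\item The right strings of two level-$j$ sites can be compared in $O(1)$ time using
only the tries of lower levels. The same holds for left strings.
\item One letter of the context of a level-$j$ site can be read in $O(\log M)$
time, and the whole context in $O(L_j)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Level $0$ is immediate. Let $j\ge1$ and $L=L_{j-1}$, so that $R_j\le28L$. Positions
are relative to the anchors. By symmetry we treat only the right side.

(a) Compare the level-$(j-1)$ sites at offset $0$. If they differ, we are done.
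Otherwise the two witnesses agree on $(0,20L]$. If they end by offset $10L$, the
right strings are equal. If not, let $e_1\le e_2$ be the right ends of the two
stored phrases. By Lemma~\ref{lem:anchor}(a), the witnesses have the same anchors
in $[2L,18L]$ at all levels below $j$. So either $e_1=e_2\le18L$, or both phrases
are long and contain $[10L,18L]$. In the latter case they have the same round $k$,
the same period, and the same level-$k$ anchors up to $e_1$. In both cases the
witnesses agree on $(0,e_1]$.

If $e_1=e_2$, we compare the level-$(j-1)$ sites at $e_1$. This suffices because
$e_1+20L>R_j$. If $e_1<e_2$, then $e_1$ is a level-$k$ anchor in both witnesses but
belongs to $B_{k+1}$ only in the first. By Lemma~\ref{lem:parse}(a), the witnesses
differ within distance $30\ell_{k+1}\le\min(L,R_k)$ of $e_1$, necessarily on its
right. Comparing the two level-$k$ sites at $e_1$ finds the mismatch.

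(b) Let $J$ be an interval of length at most $L$ in the context. If
$J\subseteq[-20L,20L]$, it lies in the level-$(j-1)$ context at offset $0$.
Otherwise, say, it starts after $19L$. If there is no right descriptor, $J$ spells
zeros. If there is one, let $e$ be the end of its phrase. If $J$ ends after $e$, it
lies in the context of $e$. If not, the phrase is long, and a multiple of its
period shifts $J$ into $[10L,20L]$. So in $O(1)$ time we locate the string of $J$
in a level-$(j-1)$ site. This gives the bound for one letter.

For the whole context, cut it into $40$ intervals of length $L_j$ and descend,
halving an interval whenever it is too long for the next level. The intervals at
level $i$ have length $\Omega(L_i)$, so the time is $O(\sum_iL_j/L_i)=O(L_j)$.
\end{proof}

\begin{lemma}\label{lem:make}
Suppose that, for some text, anchor queries at levels below $j$ take
$\tO(\log M)$ time; for $j=0$ assume this of access to letters. Then in
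$\tO(\log M)$ time we can list the level-$j$ anchors in an interval of length
$O(L_j)$ and find their sites, creating those that are not yet stored.
\end{lemma}
\begin{proof}
For $j\ge1$, list the $O(\Lambda)$ level-$(j-1)$ anchors within distance $3L_j$ of
the interval. Their sites tell us which are in $B_{j-1}$. Two adjacent small pieces
are prefixes of the right strings of these sites, so one comparison and two letter
accesses give their first differing bit. We can thus simulate round $j-1$.

Next consider an inner gap in $A_{j-1}\setminus B_j$. Its block was formed in round
$j-1$ or is longer than $L_{j-1}$. In both cases the block is a piece of $B_j$, and
the level-$(j-1)$ anchors strictly inside it are its own inner gaps. The gaps that
delimit the span are in $A_{j-1}$, since they are in $B_{j-1}$ or have a larger
span. So the list and the labels determine $A_j$ in the interval and within
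distance $L_j$ of it.

For each anchor found, $\tO(1)$ anchor queries give the edges and descriptors of
its site. By Lemma~\ref{lem:compare}(a), we find the place of its right string among
the leaves in $O(\log M)$ time. If the string is new, let $\lambda$ be its longest
common prefix with a stored string, attained at a neighboring leaf $v$. A second
binary search finds the range of leaves that share more than $\lambda$ letters with
$v$. The new leaf branches off at depth $\lambda$, just above the lowest common
ancestor of this range. Lemma~\ref{lem:compare}(b) gives the two branching letters.
We do the same for the left string and then look up the pair of leaves.
\end{proof}

Each site keeps an \emph{in-list} of the roots and the edges from live sites that
point to it. By Lemma~\ref{lem:paths}, a site is live exactly when its in-list is
non-empty. A \emph{switch} is the event that an update makes a site live or makes
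it cease to be live.

\begin{lemma}\label{lem:update}
Let $y$ be the length of the inserted string for $\INS$, and let $y=0$ for $\INS'$
and $\DEL$. For every seed, an update makes $\tO(y+\log M)$ sites live. It takes
$\tO((y+\log M)\log M)$ time plus $\tO(1)$ time per switch.
\end{lemma}
\begin{proof}
The new text $T'$ is a concatenation of at most three parts, each a substring of
$T$ or the inserted string. Call a gap of $T'$ \emph{$j$-dirty} if it is within
distance $R_j$ of a boundary between parts or of the inserted string. Every other
gap has the same context of radius $R_j$ as the corresponding gap of $T$. Hence it
has the same membership in $A_j$ and the same site. The $j$-dirty gaps form at most
two intervals of total length $O(y+L_j)$. So there are $\tO(y+\log M)$ dirty anchors
over all levels, and only their sites can become live.

For $j=0,\dots,h$, list the $j$-dirty anchors and their sites by
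Lemma~\ref{lem:make}. A level-$j$ anchor query on $T'$ is then answered by $O(1)$
searches in these lists and $O(1)$ anchor queries on $T$, as the next level requires.
Finally, add the new roots to the in-lists and remove the old ones. Whenever an
in-list becomes non-empty or empty, add or remove the edges of its site in turn.
\end{proof}

An adversary may make the current seed a bad one. The next lemma replaces it without
ever storing a much larger encoding.

\begin{lemma}\label{lem:rebuild}
Let $w$ be the number of stored sites and edges. In $\tO(w\log M)$ time and $O(w)$
space, we can build an anchor encoding of $T$ of size at most $3\bar w(T)$, together
with its tries.
\end{lemma}
\begin{proof}
In one pass from the roots, fix one anchor for each live old site. For a given new
seed, we build the levels $j=0,\dots,h$ in order. For each live old site $u$ of level
$j+4$, consider the context of its fixed anchor. By Lemma~\ref{lem:make}, list the new
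level-$j$ anchors whose contexts lie inside it, and store their offsets and sites in a
table for $u$. For $j>h-4$, a single table lists all $O(\Lambda)$ new anchors. By
Lemma~\ref{lem:cover}, this creates every new site.

It remains to answer new level-$j$ anchor queries at a gap $g$, for $j\le h-4$. Find
the old level-$j$ phrase that contains $g$. If it is long, it is also the new phrase,
and otherwise the new phrase is short, by Lemma~\ref{lem:anchor}(c). So each end of the
new phrase is within distance $L_j$ of a known gap $g'$. That end and its site are
determined by the context of radius $21L_j$ of $g'$. This string has length
$42L_j\le18L_{j+4}$. Lemma~\ref{lem:cover} locates it in an old level-$(j+4)$ site,
whose table gives the answer. Thus one seed takes $\tO(w\log M)$ time.

For a fixed old context, the table and the sites and edges created there take space
proportional to one plus the number of new level-$(j-1)$ anchors in that context, or
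$O(1)$ space if $j=0$. By Lemma~\ref{lem:anchor}(b), the total space averages at most
$cw$ over the seeds, for a constant $c$. Try all $\Lambda!$ seeds in turn, and abandon a
trial when it exceeds $3cw$ space. By Markov's inequality, at most a third of the trials
are abandoned, and at most a third of the seeds give size above $3\bar w(T)$. Repeat the
completed trial that gave the smallest size.
\end{proof}

Let $w_0$ be the size after the last rebuild, and let $C$ be a large constant. We rebuild
at the end of an update if more than $w_0/(C\Lambda^2)$ switches have occurred since then.

\begin{lemma}[Dynamic anchor encoding]\label{lem:dynamic}
After every update, $O(S(T))$ sites and edges are stored. Over a sequence of updates, the
number of switches and the total size of all rebuilt encodings are $\tO(U)$, where $U$ is
the sum of $y+\log M$ over the updates. The total time is $\tO(U\log M)$.
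\end{lemma}
\begin{proof}
Creating a site is a switch, so the stored size between updates is $O(w_0)$. Let $T_0$ be
the text at the last rebuild, and take any seed $\pi$. By Lemma~\ref{lem:cover}, each
level-$j$ site of $T_0$ under $\pi$, with $j\le h-4$, occurs in the context of a
level-$(j+4)$ site $u$ of $T_0$ under the current seed. If $u$ is still live, the former is
still a site of $T$ under $\pi$. Each $u$ accounts for $O(\Lambda)$ sites with $O(\Lambda)$
edges each, and the top four levels have size $O(\Lambda^2)$. Averaging over $\pi$,
\[
\bar w(T)\ \ge\ \bar w(T_0)-O(\Lambda^2)\Bigl(\frac{w_0}{C\Lambda^2}+1\Bigr)
\ \ge\ \frac{w_0}{6}-O(\Lambda^2)
\]
for large $C$, because $w_0\le3\bar w(T_0)$. Lemma~\ref{lem:size} now gives $w_0=O(S(T))$.

Imagine running the whole sequence with one fixed seed. By Lemma~\ref{lem:update}, sites
become live $\tO(U)$ times, so they also cease to be live $\tO(U)$ times. Each actual switch
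is a switch in the imagined run for the seed then in use. Hence there are at most
$\Lambda!\cdot\tO(U)=\tO(U)$ actual switches. A rebuild that follows $s$ switches starts with
$O(w_0+\Lambda s)=\tO(s)$ stored sites and edges. Lemmas~\ref{lem:update}
and~\ref{lem:rebuild} give the remaining bounds.
\end{proof}

\section{Dynamic compressed index}

We add two components to the encoding. The first finds the live sites whose contexts match
a given string, and the second lists the anchors of a site. We then show that $O(1)$ such
searches suffice for any pattern.

\head{Range reporting.}
The additive $\log n$ in (D4) and the space of (D5) are both too large for us, so we combine
the two structures.

\begin{lemma}\label{lem:range}
Let $\mathcal X$ and $\mathcal Y$ be lists with $n\le M^{O(1)}$ elements in total. A point
pairs an element of $\mathcal X$ with an element of $\mathcal Y$, and no element is used
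twice. In $O(n)$ space and amortized $O(\log^{1+\epsilon}M)$ time per operation, we can
insert a list element next to a given one, add a point, and make a point active or inactive.
The $k$ active points in a rectangle given by four list elements are reported in
$O((k+1)\tau)$ time.
\end{lemma}
\begin{proof}
First consider a fixed set of $n$ points, with coordinates replaced by ranks. Let $F=2^\tau$.
Build a tree of degree $F$ whose leaves hold $F^2$ consecutive $x$-ranks each. Its height is
$H=O(\log\log M)$. Sort the points below each node by $y$, and cut this list into
\emph{buckets} of $F^2$ points. A \emph{cell} is the set of points of a bucket that lie below
one child, if non-empty. Internal nodes exist only if $n>F^2$, so there are $O(Hn/F)$ cells.

For each of its points, a bucket stores the local $x$-rank and $y$-rank, each accessible from
the other, and the cell and the $y$-rank within the cell. This takes $O(\tau)$ bits per point.
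Each cell stores its position in the list of its child. We can therefore follow a point down
one level in $O(1)$ time, and identify it at a leaf after $O(H)$ steps. A bucket also stores:
\begin{itemize}
\item the structure (D4) on the local ranks of its active points, run with $\Theta(\tau)$-bit
words;
\item a binary tree of bits that marks the active points in local $x$-order;
\item the global rank of every $\lceil\log M\rceil$-th point in each of the two orders.
\end{itemize}
Each node has a fusion tree on the first $y$-ranks of its buckets. All this takes
$O(nH\tau)=O(n\log M)$ bits and is built in $O(n\log M)$ time. To \emph{search} a bucket, we
translate the rectangle to local ranks by binary search, first on the sampled points and then
between two of them, in $O(\tau+H\log\log M)=O(\tau)$ time. Then we query (D4). A search that
finds $k'$ points takes $O((k'+1)\tau)$ time.

The leftmost and rightmost active points of each cell are its \emph{representatives}. We keep
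all representatives in one structure $\mathcal M$ of type (D5). Changing the activity of a
point affects $O(H)$ buckets and cells. The bit trees give the new representatives, and the
total time is $O(H\log M)$.

Consider a query $[x_1,x_2]\times[y_1,y_2]$. If $x_1$ and $x_2$ lie in one leaf, search its
bucket. Otherwise let $v$ be their lowest common ancestor. Search the two buckets of $v$ into
which $y_1$ and $y_2$ fall. The buckets between these lie wholly in the $y$-range, and no cell
of $v$ extends beyond both $x_1$ and $x_2$. So if one of these buckets contains an answer, one
of its representatives is an answer. We query $\mathcal M$, follow each reported point down to
$v$, and search each bucket found in this way once. Every point reported by $\mathcal M$ is an
answer, so the total time is $O((k+1)\tau)$.

To allow insertions, rebuild everything whenever $n$ doubles, and let $n'=\Theta(n)$ bound $n$
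until then. Let $r=\lceil1/\epsilon\rceil$ and $\mu=\log^{1/r}M$. We keep $r$ fixed sets of
capacities $n'/\mu^i$, $0\le i<r$, and a buffer of at most $n'/\log M$ new points. When the
buffer overflows, we rebuild the smallest set that can absorb the buffer and all smaller sets.
This costs amortized $O(\mu\log M)$ time per insertion. The active points of the buffer are kept
directly in $\mathcal M$, which is shared by all sets. Then $\mathcal M$ holds $O(n/\log M)$
points and takes $O(n)$ space.

Finally, we must map a list element to its neighbors among the coordinates of a fixed set or of
$\mathcal M$. For this, keep a B-tree of degree $\Theta(\sqrt{\log M})$ over each list. For each
of these $O(1)$ subsets, every node has a bit mask of the children that contain a member. A
lookup takes $O(\tau)$ time and an update takes amortized $O(\log M)$ time.
\end{proof}

Let $\mathcal X$ be the concatenated Euler tours of the left tries, with an opening and a closing
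marker for each node. Define $\mathcal Y$ likewise from the right tries. Adding a leaf inserts
$O(1)$ markers at known places, since the tours need not follow lexicographic order. Each site gets
a new element between the markers of each of its two leaves. These two elements form a point, which
is active when the site is live.

\head{Listing the anchors of a site.}
\begin{lemma}\label{lem:enum}
With $O(1)$ words per site and $\tO(\log M)$ additional time per switch and per update, the $k$
anchors of a live site can be listed in $O(k\tau)$ time.
\end{lemma}
\begin{proof}
Group the levels into $O(\tau)$ \emph{bands} of $\lceil\log\log M\rceil$ consecutive levels. Call a
live site \emph{plain} if its in-list is a single edge, with a single offset, from a site in the same
band. Each plain site stores its first non-plain ancestor and the offset from it. To list the paths of
Lemma~\ref{lem:paths}, we skip plain sites by these pointers and recurse on every entry and offset of
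the in-list. Each step of the recursion branches, enters a higher band, or outputs a position. Every
branch reaches a root, so the time is $O(k\tau)$.

When the in-list of a level-$j$ site changes, we recompute its pointer and those of the sites reachable
from it through plain sites. We do this at the end of the update, from higher to lower levels. The
descendants of an anchor $g\in A_j$ lie in $[g,g+L_j]$. By Lemma~\ref{lem:anchor}(b), at most
$O(\Lambda(4/3)^{\log\log M})=\tO(\log M)$ of them are in its band. Each switch, and each replacement of
the roots, changes $O(\Lambda)$ in-lists.
\end{proof}

For a string $Q$ with $|Q|\le R_j$ and an integer $0\le q\le|Q|$, let
\[
\Find_j(Q,q)=\{x \mid T(x,x+|Q|]=Q \text{ and } x+q\in A_j\}.
\]

\begin{lemma}\label{lem:find}
$\Find_j(Q,q)$ can be computed in $O(L_j+(k+1)\tau)$ time, where $k$ is its size.
\end{lemma}
\begin{proof}
Descend in the level-$j$ right trie along $Q(q,|Q|]$ by (D1), reading only the first letters of edges.
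Each trie node points to one site below it. Extract the context of that site at the node reached, by
Lemma~\ref{lem:compare}(b), and check the match. Do the same in the left trie with the reverse of
$Q(0,q]$. If both checks succeed, the markers of the two nodes define a rectangle. Its active points are
exactly the live sites whose contexts match $Q$ split at $q$. Apply Lemmas~\ref{lem:range}
and~\ref{lem:enum}, noting that every live site has at least one anchor.
\end{proof}

\head{Parsing a pattern.}
The parsing depends only on the letters, so we can apply it to $P$ without looking anything up in the
index. Let $m=|P|\le M$.

\begin{lemma}\label{lem:pattern}
If $L_j\le m$, the level-$j$ anchors of $P$ and the periods of its long phrases can be computed in $O(m)$
deterministic time.
\end{lemma}
\begin{proof}
Round $k$ handles $O(m/\ell_k)$ pieces, and the spans in a block are found in linear time with a stack. So
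it suffices to compute the longest common prefixes of adjacent small pieces in $O(m)$ total time.

For the rounds with $\ell_k\le\log^2M$, cover $P$ by windows of length $4\log^2M$ that overlap by half. In
each window, replace the letters by their ranks in $O(1)$ time each by (D3). Then build a suffix tree with
lowest common ancestors in linear time. Each prefix computation now takes $O(1)$ time.

For the later rounds, let $k_0$ be the first round with $\ell_{k_0}\ge\log M$, and call the $O(m/\log M)$
pieces of $B_{k_0}$ \emph{atoms}. Sort them as strings in $O(m+(m/\log M)\log m)=O(m)$ time~\cite{BSe}, and
give equal atoms equal names. Scan the two pieces from left to right, letter by letter, with two shortcuts.
\begin{itemize}
\item If both pointers are at the starts of equally named atoms, skip these atoms.
\item If both pointers are inside atoms that are runs of the same period $p$, and the last $p$ letters lay in
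these runs and matched, skip to the nearer end of a run.
\end{itemize}
By Lemma~\ref{lem:parse}(a), the two copies of the common prefix are parsed alike up to $B_{k_0}$, except
within $30\ell_{k_0}$ of their ends. So the atoms inside this middle part are skipped in $O(1)$ time each. At
most two more atoms overlap the middle part. Each of them has length $O(\Lambda\log M)$ or is a run. If a run
overlaps the middle part in more than $3\ell_{k_0}$ letters, the other copy has a run of the same period there,
and the second shortcut applies after $O(\ell_{k_0})$ letters. A scan in round $k$ thus takes
$O(\Lambda\log M+\ell_k/\log M)$ time. Multiplying by $m/\ell_k$ and summing over the $O(\log M)$ rounds with
$\ell_k>\log^2M$ gives $O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The index consists of the dynamic anchor encoding and the structures of Lemmas~\ref{lem:range}
and~\ref{lem:enum}, which are built anew at each rebuild. They take $O(1)$ words per stored site and amortized
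$\tO(\log^{1+\epsilon}M)$ time per switch or rebuilt site. So the space and update bounds follow from
Lemma~\ref{lem:dynamic}, after decreasing $\epsilon$ to absorb the $\tO$.

For a search we may assume $m\le N$. We identify an occurrence with the gap $x$ before it. If $m<6L_0$, the answer
is $\Find_0(P,0)$. Otherwise take the largest $j$ with $6L_j\le m$, so that $m<9L_j$, and apply
Lemma~\ref{lem:pattern}. Let $Z=[2L_j,m-2L_j]$. By Lemma~\ref{lem:anchor}(a), for every occurrence $x$, every
$q\in Z$ and every $i\le j$, the gap $x+q$ is a level-$i$ anchor of $T$ if and only if $q$ is one of $P$.

\emph{Case 1: $Z$ contains a level-$j$ anchor $q$ of $P$.} The answer is $\Find_j(P,q)$.

In the remaining cases, $Z$ lies inside a long phrase of $P$, with round $k$ and period $p$. Let $q_0$ be the first
level-$k$ anchor in $Z$. For every occurrence $x$, the interval $x+Z$ lies inside a long phrase $[x+s,x+e)$ of $T$.
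This phrase has the same round and period, because $k$ is the highest level with an anchor in $Z$. Hence
$s\equiv e\equiv q_0\pmod p$. Let $P(a,b]$ be the maximal fragment of $P$ with period $p$ that contains $Z$.

\emph{Case 2: $a>0$ or $b<m$.} If $a>0$, the period breaks at $x+a$ in $T$. Lemma~\ref{lem:anchor}(c) then gives
$a\le s<a+Dp$, and also $s\le2L_j$. So $s$ is one of $O(1)$ values in $[0,m]$ that do not depend on $x$. The answer is
the union of $\Find_j(P,s)$ over these values. If $b<m$, use $e$ in the same way.

\emph{Case 3: $P$ has period $p$.} It has no period $p'<p$, since otherwise $q_0+p'$ would be a level-$k$ anchor by
Lemma~\ref{lem:anchor}(a). So any two occurrences are at least $p$ apart. They form maximal progressions of difference
$p$, which do not interleave. If $x$ is first in its progression, the period extends fewer than $p$ letters to the left
of $x$, so $-p<s<Dp$. If $x$ is last, then likewise $m-Dp<e<m+p$.

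Let $P^\infty$ be the two-sided periodic extension of $P$. Consider the $O(1)$ values $q\equiv q_0\pmod p$ in $(-p,m+p)$
that lie in one of these two ranges. For each of them, apply $\Find_j$ to the two strings
\[
P^\infty(\min(0,q),\max(m,q)]\qquad\text{and}\qquad P^\infty(\min(0,q),m+p],
\]
both split at the gap $q$ of $P^\infty$, and convert the results to occurrences of $P$. The first string occurs at
$x$ for $q=s$ when $x$ is first in its progression, and for $q=e$ when $x$ is last. So both ends of every progression
are found. An occurrence found with the first string is missed with the second exactly when it is last in its
progression. Thus we also know which of the found occurrences are last. Sort the found occurrences. From the smallest
one not yet output, output every $p$-th position up to the next last occurrence, and repeat.

In all cases we call $\Find_j$ $O(1)$ times, and each call returns at most $\occ$ positions. Sorting and removing
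duplicates takes $O(\tau)$ time per position by (D3). By Lemmas~\ref{lem:find} and~\ref{lem:pattern}, the total time is
$O(m+(\occ+1)\tau)$.
\end{proof}

\section{Lower bound on the search time}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t_u\ge1$ be the amortized update time, and let $\beta=\lceil Ct_u\rceil$ for a large constant $C$. Let $n=\beta^d$ be
the largest power of $\beta$ not exceeding $M^{\epsilon/3}$. Then $\log n=\Theta(\log M)$ and
$d=\Omega(\log M/\log\log M)$.

Build the text $a^n(c_1c_2\cdots c_n)^\kappa$ letter by letter, where $a,c_1,\dots,c_n$ are distinct. A \emph{step} chooses
$i\in[1,n]$ uniformly at random. For each of the $\kappa$ copies of $c_i$, it chooses an independent uniform value
$v\in[1,n]$, and uses $\INS'$ to copy $a^v$ from the front of the text to just before that copy. We perform $\theta$ steps,
with $\theta$ uniform in $(2n,4n]$, and then search for a uniformly random letter $c_i$. The text has length
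$O(\kappa n^2)$, which is at most $M$ for large $M$, and the pattern has $\kappa$ occurrences.

Going backwards in time, divide the last steps into epochs $1,\dots,d$, where epoch $r$ has $\beta^r$ steps. A cell belongs
to the epoch in which it was last written. Let $t_r$ be the expected number of cells of epoch $r$ that the search probes. It
suffices to prove $t_r=\Omega(\kappa)$ for every $r$.

At most $2\beta^{r-1}$ steps follow epoch $r$. The initial text and all $4n$ steps together take $O(\kappa nt_u)$ time, and
each step follows epoch $r$ for at most $2\beta^{r-1}$ values of $\theta$. Hence the expected number of cells written after
epoch $r$ is $O(\kappa\beta^{r-1}t_u)$.

Choose $o\in[1,n/\beta^r]$ uniformly. Consider the $\beta^r$ searches for the letters $c_i$ with $i\equiv o\pmod{n/\beta^r}$,
each run from the same final memory state. In expectation they probe at most $\beta^rt_r$ cells of epoch $r$ in total.
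Consecutive indices $i$ delimit $\beta^r-1$ intervals. Each interval contains the index of some step of epoch $r$ with
probability at least $1-1/e$, so the expected number of intervals that do is at least $\beta^r/4$.

Condition on all random choices except the values $v$ of epoch $r$. For each interval of this kind and each of the $\kappa$
copies, the answers reveal the distance between two searched letters. This distance is a known number plus a non-empty sum of
values of epoch $r$. Different distances involve disjoint sets of values, so they are independent, and each has entropy at
least $\log n$. The conditional entropy of the answers is therefore at least $\frac14\kappa\beta^r\log n$.

The conditioning fixes the memory before epoch $r$. So the answers can be computed from the addresses and final contents of
two sets of cells: those written after epoch $r$, and those of epoch $r$ that the searches probe. Encoding these sets gives
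\[
O(\log M)\cdot\bigl(1+\kappa\beta^{r-1}t_u+\beta^rt_r\bigr)\ \ge\ \tfrac14\kappa\beta^r\log n .
\]
For large $C$ this yields $t_r=\Omega(\kappa)$. Summing over the $d$ epochs completes the proof.
\end{proof}

The large alphabet is not essential. If each $c_i$ is spelled as a separator followed by $i$ in fixed-length binary, the same
proof works over four letters with $|P|=O(\log M)$.

\end{document}
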